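\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{$\Q$-Cartier curves and orbifold splice quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair $(X,\sum n_iC_i)$ is shown to be an orbifold splice quotient if and only if $X$ is a splice quotient and each $C_i$ is $\Q$-Cartier. This settles a question of Neumann and Wahl, who expected the opposite answer. We determine the topological types of such curves on every splice quotient, which answers a question of Neumann and Pichon, and we find all divisorial valuations with finitely generated graded ring. Singularities with integral homology sphere link obtained from the plane by repeatedly extracting roots of reduced functions turn out to be of splice type. A Gorenstein example shows that the hypothesis on $X$ is needed even when every end of the graph carries an irreducible Cartier curve.
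\end{abstract}
\maketitle

Suppose that $(X,0)$ is a normal complex surface singularity and that its link $\Sigma$ is a rational homology sphere ($\Q$HS). To a resolution graph satisfying their semigroup and congruence conditions, Neumann and Wahl \cite{nw1} attach a family of such singularities, the \emph{splice quotients}, whose universal abelian covers are explicit complete intersections. By the End-Curve Theorem \cite{nw3}, $X$ lies in one of these families exactly when each end of its minimal good resolution has an \emph{end-curve function}, that is, a function whose zero-set becomes a smooth curve transversal to that end.

In \cite{nw4} the theory is extended to pairs $(X,C)$, where $C=\sum n_iC_i$ is a positive combination of irreducible curves. A pair has a \emph{universal abelian log cover} (UALC), branched to order $n_i$ over $C_i$. It also has a \emph{minimal orbifold resolution} $\tX_C$, on which the $C_i$ become transversal to distinct ends, called special. The graph of $\tX_C$ is written $\Gamma_C$, or $\Gamma_C^*$ when the special ends and their weights are recorded. From a decorated graph satisfying the two conditions, Neumann and Wahl build pairs whose UALC is given by splice equations with $z_i^{n_i}$ substituted for the special variables. These are the \emph{orbifold splice quotients}.

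Their Orbifold End-Curve Theorem recognizes such pairs by two requirements: the $C_i$ must be $\Q$-Cartier, and all non-special ends of $\Gamma_C$ must have end-curve functions. The second requirement involves the ends created in resolving the $C_i$, of which there may be arbitrarily many. Neumann and Wahl ask whether it can be replaced by the assumption that $X$ is a splice quotient. They prove this when $X$ is rational, and when no new non-special end is created, but suspect that it fails in general. We show in (\ref{th:main}) that it always holds.

\begin{theoremi}
A pair $(X,\sum n_iC_i)$ is an orbifold splice quotient if and only if $X$ is a splice quotient and each $C_i$ is $\Q$-Cartier.
\end{theoremi}

The construction of \cite{nw4} realizes a decorated graph on \emph{some} splice quotient. According to (\ref{th:types}), the surface may be prescribed in advance, and the conditions on the graph are necessary.

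\begin{theoremi}
Let $X$ be a splice quotient. Let $\Gamma,\Gamma^*$ be the graphs of a pair whose surface has the same minimal good resolution graph as $X$. Then $X$ carries a divisor $C$ with $\Q$-Cartier components and $\Gamma_C^*=\Gamma^*$ if and only if $\Gamma$ satisfies the semigroup and congruence conditions.
\end{theoremi}

Neumann and Pichon \cite[Question 4.1]{np} asked whether the knots cut out by functions on a splice quotient are determined by the topology, and specifically whether they are detected by the homology class and the semigroup condition. (For arbitrary analytic structures the knots do vary \cite{nnp}.) The first question has a positive answer (\ref{cor:knots}). So does the second for integral homology spheres ($\Z$HS), while in general the congruence condition must be added (\ref{ex:cong}).

\begin{corollary*}
On a splice quotient, the topological type of an algebraic knot $K\subset\Sigma$ is cut out with multiplicity $m$ by a function if and only if $m[K]=0$ in $H_1(\Sigma)$ and its graph satisfies the semigroup and congruence conditions.
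\end{corollary*}

The method applies to exceptional curves as well. On a non-rational singularity the graded ring of a divisorial valuation need not be Noetherian; see G\"ohner \cite{go} and Cutkosky \cite{cut} for the relation of this problem to the class group. For splice quotients, (\ref{th:val}) decides the question for each valuation.

\begin{theoremi}
Let $\nu$ be a divisorial valuation centered at the singular point of a splice quotient. Then $\gr_\nu\cO_{X,0}$ is finitely generated if and only if every end of the smallest good resolution on which $\nu$ appears has an end-curve function.
\end{theoremi}

A singularity $z^n=f(x,y)$ with $\Z$HS link is of splice type \cite[Corollary 4.2]{nw2}. Since Theorem 1 does not ask for a rational base, this can now be iterated (\ref{th:tower}).

\begin{corollary*}
Consider a singularity
$$z_1^{n_1}=f_1(x,y),\quad z_2^{n_2}=f_2(x,y,z_1),\quad\dots,\quad z_k^{n_k}=f_k(x,y,z_1,\dots,z_{k-1}),$$
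where each $f_j$ defines a reduced curve on the preceding surface. If its link is a $\Z$HS, then it is of splice type.
\end{corollary*}

One might hope for more than Theorem 1. Perhaps an irreducible $\Q$-Cartier curve can stand in for the end-curve function even at an end of the \emph{minimal} good resolution, so that nothing need be assumed there about $X$. This is disproved in (\ref{th:counter}).

\begin{theoremi}
There is a Gorenstein singularity with $\Z$HS link which is not a splice quotient, although for each end of its minimal good resolution there is an irreducible Cartier curve whose proper transform meets only that end.
\end{theoremi}

Here is the idea behind Theorem 1. We resolve $C$ one blow-up at a time, keeping end-curve functions at all ends. The only danger arises at a general point $t=c$ of an exceptional curve which is not a node. There, the equation of a multiple of $C_i$ has leading form $(t-c)^m$. By a theorem of Braun \cite{braun} and N\'emethi \cite{nem}, extending one of Okuma \cite{ok1}, the leading forms are spanned by monomials. So the terms in $t$ and $t^{m-1}$ come from monomials in the end-curve variables, and from factors of these one forms a binomial which gives the missing function. The use of the second coefficient of a power is borrowed from the approximate roots of Abhyankar and Moh \cite{am}, which already serve as end-curve functions for plane curves in \cite{nw2}.

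Section 1 fixes terminology and states the results we quote. The step just described is carried out in Section 2, and Theorems 1, 2 and 3 are deduced in Sections 3, 4 and 5. Cyclic covers are the subject of Section 6. Section 7 constructs the singularity of Theorem 4, and Section 8 contains three examples.

\section{The end-curve condition}

Throughout, $(X,0)$ has $\Q$HS link and $\pi:(\tX,E)\to(X,0)$ is a good resolution, viewed as a germ along $E=\bigcup E_v$. Its graph $\Gamma$ is a tree and the $E_v$ are rational. Vertices of valence one are \emph{ends}, and those of valence at least three are \emph{nodes}. If $\Gamma$ has a single vertex, we count it as two ends. If $X$ is smooth, its ``minimal good resolution'' will mean the blow-up of the origin. Thus each $\tX$ is obtained from the minimal good resolution by blowing up points. A point of $E$ is \emph{free} if it lies on only one $E_v$, and \emph{double} otherwise.

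Let $\E$ be the lattice spanned by the $E_v$. Its dual $\E^*\subset\E\otimes\Q$ has the basis $E_v^*$ defined by $E_v^*\cdot E_w=-\delta_{vw}$. In the exponential sequence
$$0\to H^1(\tX,\cO)\to\Pic(\tX)\to\E^*\to0$$
the kernel is uniquely divisible. Hence $Z\mapsto\cO(Z)$ extends uniquely from $\E$ to a splitting defined on $\E^*$. The line bundles in its image are called \emph{natural}; they are those with a positive power of the form $\cO(Z)$, $Z\in\E$. So a natural line bundle is determined by its degrees on the $E_v$, and for a divisor $D$ on $\tX$,
$$\cO(D)\text{ is natural}\iff\pi_*D\text{ is $\Q$-Cartier}.$$
We write $L_v=\cO(-E_v^*)$. It has degree $1$ on $E_v$ and degree $0$ on the other exceptional curves.

\begin{definition}
A \emph{curvette} of $E_v$ is a smooth curve germ transversal to $E_v$ at a free point. It is a \emph{cut} if its image in $X$ is $\Q$-Cartier. The resolution satisfies the \emph{end-curve condition} if each end has a cut (two disjoint cuts, if $\Gamma$ has one vertex). A point of $E$ is \emph{allowable} if it is a double point or lies on a cut.
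\end{definition}

Choose disjoint curvettes $H_i$, one for each end, and put $B=E\cup\bigcup H_i$. When the end-curve condition holds, \emph{the $H_i$ are always taken to be cuts}. A \emph{direction} at $v$ is a connected component $\beta$ of the closure of $B-E_v$. A node has at least three directions, and any other vertex has exactly two. Let $S(v,\beta)\subset\N$ be the semigroup of the numbers $D\cdot E_v$, where $D$ runs over the effective divisors supported on $\beta$ with $D\cdot E_w=0$ for all $w\ne v$. It depends only on $\Gamma$.

\begin{definition}
The vertex $v$, or the curve $E_v$, is \emph{flexible} if $1\in S(v,\beta)$ for every direction $\beta$ at $v$. Otherwise it is \emph{rigid}. The graph satisfies the \emph{monomial condition} if all its nodes are flexible.
\end{definition}

If $D=Y+\sum\alpha_iH_i$ with $Y$ exceptional, then $D$ has the degrees of $L_v$ exactly when
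\begin{equation}\label{eq:mon}
Y=\sum\alpha_iE_i^*-E_v^*.
\end{equation}
So this is Okuma's monomial condition, which is equivalent to the semigroup and congruence conditions together \cite[Section 13]{nw1}.

\begin{theorem}\label{th:quoted}
Let $\tX$ be a good resolution satisfying the end-curve condition.
\begin{enumerate}
\item $\Gamma$ satisfies the monomial condition.
\item For each natural line bundle $L$ and each vertex $v$, the image of $H^0(\tX,L)$ in $H^0(E_v,L)$ is spanned by restrictions of sections whose divisors are supported on $B$.
\end{enumerate}
\end{theorem}

Part (1) belongs to the End-Curve Theorem \cite{nw3}; see also \cite{ok2,braun}. Part (2) is the case $l=E_v$ of \cite[Lemma 4.3.1(1)]{nem}, where these sections are called monomial; see also \cite{braun}. Neither part requires $\tX$ to be minimal.

The minimal orbifold resolution of a pair is reached from the minimal good resolution of $X$ by a sequence of blow-ups, \emph{each centered on the proper transform of some $C_i$} \cite[Proposition 6.4]{nw4}. (It is unique apart from one trivial case with $X$ rational, in which either choice may be made.) The Orbifold End-Curve Theorem then reads as follows.

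\begin{theorem}[{\cite[Theorem 6.8]{nw4}}]\label{th:oect}
A pair $(X,\sum n_iC_i)$ is an orbifold splice quotient exactly when the $C_i$ are $\Q$-Cartier and $\tX_C$ satisfies the end-curve condition.
\end{theorem}

\begin{lemma}\label{lem:blow}
Let $\tX'\to\tX$ be the blow-up of $p\in E$. Then $\tX'$ satisfies the end-curve condition if and only if $\tX$ does and $p$ is allowable.
\end{lemma}
\begin{proof}
If $p$ is double, the ends and their curvettes are unchanged. If $p$ is a free point of $E_v$, the new exceptional curve is an end, and its curvettes are the proper transforms of the curvettes of $E_v$ through $p$. This end replaces $v$ if $v$ was an end (one of the two copies of $v$, in the one-vertex case). The remaining ends are unchanged.
\end{proof}

In particular the condition survives blowing down, as noted in \cite{braun}. Thus the minimal good resolution of a splice quotient satisfies it, whichever graph was used to define the singularity.

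\section{$\Q$-Cartier curves through a point}

\begin{proposition}\label{prop:key}
Suppose $\tX$ satisfies the end-curve condition, and let $p$ be a free point of $E_v$. The following are equivalent:
\begin{enumerate}
\item $p$ is allowable.
\item There is a non-zero effective $\Q$-Cartier divisor on $X$ whose proper transform meets $E$ only at $p$.
\item Either $v$ is flexible, or $p$ lies on one of the chosen cuts $H_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (1) implies (2).

Assume (2). Nodes are flexible by Theorem \ref{th:quoted}(1). So to prove (3) we may suppose that $v$ has just two directions $\beta_0,\beta_\infty$, and that $p$ lies on neither. Choose a coordinate $t$ on $E_v$ for which these directions are attached at $0$ and $\infty$, and $p$ is the point $t=1$. Let $D$ be the proper transform in (2), and put $m=D\cdot E_v\geq1$. The line bundle $\cO(D)$ is natural and has the same degrees as $L_v^m$, so the two are isomorphic. Identify $H^0(E_v,L_v^m)$ with the polynomials in $t$ of degree at most $m$, and let $V$ be the image of $H^0(\tX,L_v^m)$. The section defining $D$ shows that
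$$(t-1)^m\in V.$$

Now take a section of $L_v^m$ which does not vanish identically on $E_v$ and whose divisor is supported on $B$. That divisor is $D_0+D_\infty$, with the summands supported on $\beta_0$ and $\beta_\infty$. A curve $E_w\ne E_v$ lies in one direction and is disjoint from the other, so $D_0\cdot E_w=D_\infty\cdot E_w=0$. The section therefore restricts to a multiple of $t^k$, where
\begin{equation}\label{eq:k}
k=D_0\cdot E_v\in S(v,\beta_0),\qquad m-k=D_\infty\cdot E_v\in S(v,\beta_\infty).
\end{equation}
By Theorem \ref{th:quoted}(2) these powers span $V$. Since $t$ and $t^{m-1}$ occur in $(t-1)^m$ with coefficient $\pm m\neq0$, the memberships in \eqref{eq:k} hold for $k=1$ and for $k=m-1$. Hence both semigroups contain $1$, and $v$ is flexible.

Assume (3). We may suppose $v$ flexible. For two different directions at $v$, choose effective divisors supported on them with the degrees of $L_v$. As the $H_i$ are cuts, these are the divisors of sections $s_0,s_\infty$ of $L_v$. Their restrictions to $E_v$ vanish at different points, and so form a basis of $H^0(E_v,L_v)$. Some linear combination $s$ of $s_0$ and $s_\infty$ therefore has on $E_v$ a simple zero at $p$ and no other zero. On any other $E_w$ the bundle is trivial, so $s$ vanishes there everywhere or nowhere. Moving along the tree away from $v$, we see that it vanishes nowhere. The divisor of $s$ is thus a curvette through $p$, and it is a cut because $L_v$ is natural.
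\end{proof}

So the allowable free points of $E_v$ are completely known. They are all the free points if $v$ is flexible. There is exactly one if $v$ is a rigid end, and there is none if $v$ is rigid of valence two.

\begin{corollary}\label{cor:seq}
Let $X$ be a splice quotient with minimal good resolution $\tX_0$, and let $\tX_{j+1}\to\tX_j$ be the blow-up of an exceptional point $p_j$, for $0\le j<k$. Suppose that for each $j$ some non-zero effective $\Q$-Cartier divisor has a proper transform on $\tX_j$ which meets the exceptional set only at $p_j$. Then each $p_j$ is allowable, and $\tX_k$ satisfies the end-curve condition.
\end{corollary}
\begin{proof}
The condition holds on $\tX_0$. If it holds on $\tX_j$, then $p_j$ is either double or allowable by Proposition \ref{prop:key}. Lemma \ref{lem:blow} gives the condition on $\tX_{j+1}$.
\end{proof}

\section{Orbifold splice quotients}

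\begin{theorem}\label{th:main}
A pair $(X,\sum n_iC_i)$ is an orbifold splice quotient if and only if $X$ is a splice quotient and each $C_i$ is $\Q$-Cartier.
\end{theorem}
\begin{proof}
Necessity is part of the construction of these pairs. For sufficiency, consider the blow-ups leading from the minimal good resolution to $\tX_C$. Each center lies on the proper transform of some $C_i$. As $C_i$ is an irreducible germ, its proper transform meets the exceptional set at no other point. By Corollary \ref{cor:seq}, $\tX_C$ satisfies the end-curve condition, and Theorem \ref{th:oect} applies.
\end{proof}

Thus every irreducible $\Q$-Cartier curve on a splice quotient is an end-curve for a suitable system of splice equations. (For the value semigroups of end-curves, see \cite{nw2,amo}.) One may also recognize the pairs by their covers.

\begin{corollary}\label{cor:ualc}
For irreducible curves $C_1,\dots,C_r$ on a splice quotient $X$, the following are equivalent:
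\begin{enumerate}
\item $(X,\sum n_iC_i)$ is an orbifold splice quotient for one, hence every, choice of weights.
\item The UALC of $(X,\sum n_iC_i)$ is a complete intersection for all weights.
\item The UALC of $(X,\sum n_iC_i)$ is Gorenstein for all weights.
\end{enumerate}
If $r=1$, it suffices to check (2) or (3) for a single weight $n_1\ge2$.
\end{corollary}
\begin{proof}
(1) implies (2) by \cite[Theorem 6.5]{nw4}, and (2) implies (3). If $q:X''\to X$ is the UALC, then
$$K_{X''}=q^*\Big(K_X+\sum(1-1/n_i)C_i\Big).$$
Suppose $X''$ is Gorenstein. Pushing forward, we find that the divisor in parentheses is $\Q$-Cartier. So is $K_X$, because the universal abelian cover of $X$ is Gorenstein. Hence $\sum(1-1/n_i)C_i$ is $\Q$-Cartier. If $r=1$ and $n_1\geq 2$, so is $C_1$. In general, changing one weight at a time shows that each $C_i$ is. Now use Theorem \ref{th:main}.
\end{proof}

For $r=2$ one choice of weights is not enough; see Example \ref{ex:ci}.

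\section{Topological types of $\Q$-Cartier curves}

By the \emph{topological type} of a curve we mean the graph of its minimal orbifold resolution, with the special ends marked.

\begin{lemma}\label{lem:graph}
Let $\sigma:\tX'\to\tX$ be the blow-up of $p\in E$, and suppose that the graph $\Gamma'$ of $\tX'$ satisfies the monomial condition. Then so does $\Gamma$. If $p$ is a free point of a curve $E_u$ which is not an end, then $u$ is flexible in $\Gamma$.
\end{lemma}
\begin{proof}
This is a numerical statement, so the $H_i$ may be any curvettes. If $v$ is a vertex of $\Gamma$ and a divisor $D'$ has the degrees of $L_v$ on $\tX'$, then $\sigma_*D'$ has the degrees of $L_v$ on $\tX$, by the projection formula.

Suppose first that $p$ is double, or is a free point of an end. In the latter case choose the curvette of that end through $p$. We may then take $B'=\sigma^{-1}(B)$. The nodes of $\Gamma$ and $\Gamma'$ correspond, and so do their directions. Pushing forward shows that the nodes of $\Gamma$ are flexible.

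Otherwise $p$ is a free point of a curve $E_u$ which is not an end. We may take $B'=\sigma^{-1}(B\cup H)$, where $H$ is a curvette through $p$. Now $u$ is a node of $\Gamma'$, and every direction at $u$ in $B$ is also one in $B'$. So $u$ is flexible in $\Gamma$. Let $v\ne u$ be a node of $\Gamma$ and $\beta$ a direction at $v$. Pushing forward gives an effective divisor $D+kH$ with the degrees of $L_v$, where $D$ is supported on $\beta$, and $k=0$ unless $E_u\subset\beta$. If $k>0$, pick a direction $\gamma$ at $u$ which does not contain $E_v$. Then $\gamma\subset\beta$. Since $u$ is flexible, $H$ can be replaced by an effective divisor supported on $\gamma$ with the same degrees. Hence $1\in S(v,\beta)$.
\end{proof}

\begin{theorem}\label{th:types}
Let $X$ be a splice quotient, and let $\Gamma,\Gamma^*$ be the graphs of a pair whose surface has the same minimal good resolution graph as $X$. There is a divisor $C$ on $X$ with $\Q$-Cartier components and $\Gamma_C^*=\Gamma^*$ if and only if $\Gamma$ satisfies the monomial condition.
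\end{theorem}
\begin{proof}
Necessity follows from Theorems \ref{th:main}, \ref{th:oect} and \ref{th:quoted}(1).

Conversely, let $\Gamma_0,\Gamma_1,\dots,\Gamma_k=\Gamma$ be the successive blow-ups leading to $\Gamma$ from the minimal good resolution graph. By Lemma \ref{lem:graph} they all satisfy the monomial condition. We construct resolutions $\tX_j$ of $X$ with graph $\Gamma_j$ which satisfy the end-curve condition, starting from the minimal good resolution.

If the step from $\Gamma_j$ to $\Gamma_{j+1}$ calls for a double point, blow up that point. If it calls for a free point of an end, use the point on a cut. If it calls for a free point of another curve, that curve is flexible by Lemma \ref{lem:graph}, and we use any of its free points. In each case the center is allowable, by Proposition \ref{prop:key} in the last one. Lemma \ref{lem:blow} completes the induction.

Let the $C_i$ be the images of cuts at the special ends of $\tX_k$, with the weights given by $\Gamma^*$. Whether an orbifold resolution can be blown down to a smaller one is read from its decorated graph. So $\tX_k$ is the minimal orbifold resolution of this pair.
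\end{proof}

\begin{corollary}\label{cor:knots}
In the situation of the Theorem, suppose $\Gamma^*$ has one special end $v$, representing a knot $K\subset\Sigma$, and let $m\ge1$. There is a function on $X$ with divisor $mC$, for some irreducible curve $C$ of this topological type, if and only if $m[K]=0$ in $H_1(\Sigma)$ and $\Gamma$ satisfies the semigroup and congruence conditions.
\end{corollary}
\begin{proof}
If $C$ is $\Q$-Cartier, its proper transform has line bundle $\cO(-E_v^*)$. So $mC$ is principal exactly when $mE_v^*\in\E$. Up to sign, $[K]$ is the class of $E_v^*$ in $\E^*/\E=H_1(\Sigma)$.
\end{proof}

For a $\Z$HS the congruence condition is empty, and we obtain the criterion proposed in \cite{np}. Next we identify the $\Q$-Cartier curves within a topological type.

\begin{proposition}\label{prop:crit}
Let $C$ be an irreducible curve on a splice quotient $X$. Starting from the minimal good resolution $\tX_0$, let $p_j\in\tX_j$ be the exceptional point on the proper transform of $C$, and let $\tX_{j+1}$ be its blow-up, for all $j\ge0$.
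\begin{enumerate}
\item $C$ is $\Q$-Cartier if and only if every $p_j$ is allowable.
\item All curves on $X$ of the topological type of $C$ are $\Q$-Cartier if and only if each free $p_j$ lies on a flexible curve of $\tX_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Necessity is Corollary \ref{cor:seq}. Suppose all $p_j$ are allowable. Choose $k$ so that the proper transform $\tilde C\subset\tX_k$ is a curvette, and take coordinates at $p_k$ with $E=\{u=0\}$ and $\tilde C=\{w=0\}$. For large $N$ the map $H^1(\tX_k,\cO)\to H^1(\cO_{NE})$ is an isomorphism. By the exponential sequences, $\Pic(\tX_k)\to\Pic(NE)$ is then injective. The functions $u$ and $w/u^N$ are coordinates at $p_{k+N}$. So a cut through that point maps to a cut $w=u^N\phi(u)$ on $\tX_k$. It induces the same divisor on $NE$ as $\tilde C$ does. Hence $\cO(\tilde C)$ is natural.

(2) The condition depends only on the topological type. If it holds, then by induction each $p_j$ is allowable (Proposition \ref{prop:key} and Lemma \ref{lem:blow}), and (1) applies. If it fails, let $p_j$ be the first free point lying on a rigid curve. Then $\tX_j$ satisfies the end-curve condition, so this curve has a free point which is not allowable. Use that point in place of $p_j$, continue sufficiently far with blow-ups of the same combinatorial kind as for $C$, and take a curvette of the last exceptional curve. Its image has the type of $C$, and is not $\Q$-Cartier by (1).
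\end{proof}

\section{Divisorial valuations}

Write $A=\cO_{X,0}$, and let $\nu_w$ be the order of vanishing along $E_w$. For a divisorial valuation $\nu$ centered at $0$, put $I_n=\{f\in A:\nu(f)\ge n\}$ and $\gr_\nu A=\bigoplus I_n/I_{n+1}$. The smallest good resolution on which $\nu$ appears is obtained from the minimal one by blowing up the center of $\nu$ until it becomes a curve.

\begin{theorem}\label{th:val}
Let $X$ be a splice quotient and $\tX$ the smallest good resolution on which $\nu$ appears, say $\nu=\nu_v$. The following are equivalent:
\begin{enumerate}
\item $\gr_\nu A$ is a finitely generated $\C$-algebra.
\item There is a non-zero non-unit $g\in A$ such that the proper transform of $\{g=0\}$ meets no exceptional curve but $E_v$.
\item $\tX$ satisfies the end-curve condition.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). This holds on any normal surface singularity (compare \cite{go,cut}); we include an argument. Let $f_1,\dots,f_k$ be non-units whose initial forms generate, and put $\lambda_w=\min_j\nu_w(f_j)/\nu(f_j)$. We claim that
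\begin{equation}\label{eq:lambda}
\nu_w(f)\ge\lambda_w\,\nu(f)\quad\text{for all non-zero }f\in A.
\end{equation}
For each $N$ we can write $f=P+h$, where $\nu(h)\ge N$ and $P$ is a linear combination of monomials in the $f_j$ of value at least $\nu(f)$. Then $\nu_w(P)\ge\lambda_w\nu(f)$. For adjacent vertices $a,b$ one has $\nu_a(h)\le(-E_b^2)\,\nu_b(h)$, so $\nu_w(h)$ tends to infinity with $N$. This proves the claim.

Let $d$ be a common multiple of the $\nu(f_j)$, and $g$ a general linear combination of the $f_j^{d/\nu(f_j)}$. The exceptional part of its divisor is $Z=d\sum\lambda_wE_w$, with $\lambda_v=1$. For rational $\epsilon>0$ the cycle $E_v^*+\epsilon\sum E_w^*$ is anti-ample, so a multiple of it is the exceptional part of the divisor of a function. Apply \eqref{eq:lambda} to this function and let $\epsilon\to0$. We get $Y=cE_v^*-Z\ge0$, where $c$ is chosen so that $E_v$ has coefficient $0$ in $Y$. Then $Y\cdot E_v^*=0$, whence $Y^2=-Y\cdot Z\ge0$. So $Y=0$ and $Z=cE_v^*$, which is (2).

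(2)$\Rightarrow$(3). On each earlier resolution, the proper transform of $\{g=0\}$ meets the exceptional set only at the center of $\nu$. Apply Corollary \ref{cor:seq}.

(3)$\Rightarrow$(1). By Theorem \ref{th:quoted}(2) with $L=\cO(-nE_v)$, the space $I_n/I_{n+1}$ is spanned by functions with divisor supported on $B$. These divisors are the $\sum\alpha_i(E_i^*+H_i)$ with $\alpha_i\in\N$ and $\sum\alpha_iE_i^*\in\E$. They form a finitely generated monoid. A function is determined by its divisor up to a unit, whose initial form is a constant. So finitely many initial forms generate $\gr_\nu A$.
\end{proof}

By Lemma \ref{lem:blow}, these valuations are exactly those reached by blowing up allowable points, and Proposition \ref{prop:key} lists the allowable points at each step.

\section{Cyclic covers with homology sphere link}

A splice quotient with $\Z$HS link is its own universal abelian cover, so it is a complete intersection of splice type. We count the smooth germ among these.

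\begin{theorem}\label{th:tower}
Let $X$ be a splice quotient with $\Z$HS link, and let $f$ define a reduced curve $C$ on $X$. If the link of $Y=\{z^n=f\}\subset X\times\C$ is a $\Z$HS, then $Y$ is a splice quotient.
\end{theorem}
\begin{proof}
The surface $Y$ is Cohen--Macaulay and smooth off the origin, hence normal. If $n=ab$, then $Y$ is the cover $z^b=z_1$ of $Y_1=\{z_1^a=f\}$, on which $z_1$ is reduced. This cover is totally ramified along a curve, so it induces a surjection of the fundamental groups of the links. Thus $Y_1$ has $\Z$HS link, and we may assume that $n=p$ is prime.

If $C$ has $r$ components, the UALC of $(X,pC)$ has degree $p^r$ \cite[Corollary 3.2]{nw4}. It is an abelian cover of $Y$ of degree $p^{r-1}$, unramified off the origin. Hence $r=1$. By Theorem \ref{th:main}, $\tX_C$ satisfies the end-curve condition. If $\Gamma_C$ has no node, it is a unimodular string, and $X$, $C$ and $Y$ are smooth. So assume it has a node.

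Root the splice diagram of $\Gamma_C$ at the special end, and call a weight at a node \emph{outer} if its edge points away from the root. All outer weights exceed $1$. For an edge leading to a leaf, the weight is the determinant of a string without $(-1)$-curves. For an edge leading to a node $v'$, the semigroup condition writes the weight as a sum of numbers each divisible by an outer weight at $v'$, and we use induction from the leaves.

We claim that $p$ divides no outer weight. Let a node $v$ have outer weights $a_1,\dots,a_k$. They are pairwise coprime and $k\geq 2$; let $a$ be their product. Put
$$\Delta_v(t)=\frac{(t-1)(t^a-1)^{k-1}}{\prod_j(t^{a/a_j}-1)}\in\Z[t].$$
Let $N_v$ be the product of the weights adjacent to, but not on, the path from the root to $v$, leaving out those at $v$. The formula of \cite[Theorem 12.1]{en} for the Alexander polynomial of the knot of $C$ can be regrouped as $\Delta(t)=\prod_v\Delta_v(t^{N_v})$. If the claim fails, take a node $v$ nearest to the root at which $p$ divides an outer weight, say $a_1$. Then $p\nmid N_v$. If $\zeta$ is a primitive $p$th root of unity, so is $\eta=\zeta^{N_v}$, and
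$$\Delta_v(\eta)=\frac{\eta-1}{\eta^{a/a_1}-1}\;a_2\cdots a_k.$$
The fraction is a unit of $\Z[\zeta]$ and $a_2\cdots a_k>1$, so $\Delta(\zeta)$ is not a unit. But by Fox's formula \cite{fox}, the absolute value of its norm is the order of the first homology of the link of $Y$, which is $1$. This proves the claim.

The order $m_i$ of $f$ along the cut $H_i$ of a non-special end is a linking number, and hence a product of outer weights. So it is prime to $p$. Over a parametrization of $\pi(H_i)$ the cover has the form $z^p=\tau^{m_i}$, and therefore the inverse image of $\pi(H_i)$ in $Y$ is irreducible. So is the inverse image of $C$. All these irreducible curves on $Y$ are zero-sets of functions.

Finally, normalize $\tX_C$ in $Y$. The resulting cover is branched inside $B$. It has cyclic quotient singularities over the singular points of $B$, and these are resolved by strings joining the two local branches of the inverse image of $B$. We obtain a good resolution of $Y$ on which the inverse image $B_Y$ of $B$ has normal crossings, and each exceptional curve meets the rest of $B_Y$ in at least two points. Each end is therefore met by a non-compact component of $B_Y$, which is a cut by the previous paragraph. The End-Curve Theorem finishes the proof.
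\end{proof}

Induction on the number of equations gives the second Corollary of the introduction. The intermediate surfaces there have $\Z$HS links by the argument in the first paragraph of the proof.

\section{The hypothesis on the surface}

Gorenstein singularities which have the link of a Brieskorn singularity but are not of splice type were first found in \cite{lmn}. We need one with additional curves, and obtain it by regluing a resolution.

\begin{theorem}\label{th:counter}
There is a Gorenstein singularity $X$ with link $\Sigma(4,5,21)$ which is not a splice quotient, and which carries, for each of the three ends of its minimal good resolution, an irreducible Cartier curve whose proper transform meets only that end.
\end{theorem}
\begin{proof}
Let $\tX_0$ be the minimal good resolution of $x^4=y^5+z^{21}$. It has a central curve $E_0$ and three arms: $E_z$, $E_y$, and the string $E_1,E_2,E_x$. The table gives the self-intersections, and two cycles to be used later.
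$$
\begin{array}{c|cccccc}
 &E_z&E_y&E_0&E_1&E_2&E_x\\ \hline
\text{self-intersection}&-21&-5&-1&-2&-2&-2\\
Z_x&2&4&17&12&7&2\\
Z_y&2&2&12&9&6&3
\end{array}
$$
The divisors of $x,y,z$ are $E_i^*+H_i$ for $i=x,y,z$, and their orders along $E_z$ are $5,4,1$. The form $\omega=dy\wedge dz/x^3$ has no zero or pole off $E$.

We use the following identity twice. Let $h(s)=\sum h_ns^n$ be a convergent series with $h_0=1$, and let $a$ be an integer with $na\ne11$ for all $n\ge1$. Put
$$\psi(s)=\Big(\sum_{n\ge0}\frac{11\,h_n}{11-na}\,s^n\Big)^{-1/11}.$$
If $s=t^az^b$ and $u=t\psi(s)$, then differentiating $u^{-11}$ with respect to $t$ gives
\begin{equation}\label{eq:form}
u^{-12}\,du\wedge dz=h(s)\,t^{-12}\,dt\wedge dz.
\end{equation}

\emph{Construction of $X$.} At $E_z\cap H_z$ choose coordinates with $y=u_0^4$ and $z=u_0v_0$. After multiplying $\omega$ by a constant,
$$\omega=(1+s)^{-3/4}u_0^{-12}\,du_0\wedge dz,\qquad s=u_0^{-20}z^{21}=u_0v_0^{21}.$$
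By \eqref{eq:form} with $a=-20$, there are coordinates $(u,v)$ at this point with
$$E_z=\{u=0\},\qquad z=uv,\qquad\omega=u^{-12}\,du\wedge dz.$$
Let them be valid for $|v|<3\rho$ and small $u$.

Take a new chart with coordinates $(t,w)$. Near the annulus $t=0$, $\rho\le|w|\le2\rho$, set
$$z=tw\,(1-t^5/w^2)^{1/2},\qquad s=t^7z^{-2}=t^5/(w^2-t^5).$$
From $(tw)^2=z^2+t^7$ we get
$$t^{-11}\,dt\wedge dw=(1+s)^{-1/2}\,t^{-12}\,dt\wedge dz.$$
Form $\psi$ with $h=(1+s)^{-1/2}$ and $a=7$, and define $u=t\psi(s)$ and $v=z/u$. Then
\begin{equation}\label{eq:cong}
u/t\equiv1,\qquad v\equiv w\pmod{t^5}.
\end{equation}
So $(t,w)\mapsto(u,v)$ is biholomorphic near the annulus. Use it to glue a neighborhood of the disk $\{t=0,\ |w|<2\rho\}$ to a neighborhood of $E-\{u=0,\ |v|\le\rho\}$ in $\tX_0$. The result is a germ $\tX$ of a smooth surface along a copy of $E$.

Let $Z$ be a positive cycle whose coefficient at $E_z$ is at most $5$. By \eqref{eq:cong}, the complex space $Z$ and the restrictions to it of the bundles $\cO(E_j)$ are the same in $\tX$ as in $\tX_0$. In particular the graph is unchanged, and $E$ contracts to a normal singularity $X$ with the stated link \cite{gr}. By \eqref{eq:form}, $\omega$ extends to the new chart as $t^{-11}dt\wedge dw$. It has no zero or pole off $E$, so $X$ is Gorenstein.

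\emph{The curve at $E_z$.} The function $z^2$ extends to the new chart as
$$f=t^2(w^2-t^5).$$
Its zero-set $C$ on $X$ is reduced and irreducible, and the proper transform meets only $E_z$.

\emph{$X$ is not a splice quotient.} Let $F$ be the exceptional curve along which $t$ and $w$ vanish to orders $2$ and $5$ in the resolution of the cusp $w^2=t^5$. When $F$ first appears, $C$ becomes a curvette of it. So $F$ is a node of $\Gamma_C$, and the coefficient of $F$ in $F^*$ is the order of $f$ along $F$, namely $14$. The coefficients of $F$ in $E_x^*$ and $E_y^*$ are $2\cdot5$ and $2\cdot4$. In the direction at $F$ containing $E_z$, the only ends are $E_x$ and $E_y$. If $F$ were flexible, \eqref{eq:mon} would give $10\alpha_x+8\alpha_y=14$ with $\alpha_x,\alpha_y\in\N$, which is impossible. Thus $\Gamma_C$ violates the monomial condition. As $C$ is Cartier, Theorem \ref{th:types} shows that $X$ is not a splice quotient.

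\emph{The curves at $E_x$ and $E_y$.} Let $i$ be $x$ or $y$, put $Z=Z_i$, and let $K$ be the canonical class of $\tX$. From the table, $(Z+K)\cdot E_j\le0$ for every $j\ne i$. So for large $m$, with $L=\cO(-mE_i^*)$, the bundle $L(-Z)$ has degree at least $K\cdot E_j$ on every $E_j$. Then $H^1(\tX,L(-Z))=0$ by the vanishing theorem \cite[Theorem 3.2]{la}, and every section of $L|_Z$ extends to $\tX$.

The cycle $E_i^*$ is integral, so $L|_Z$ is the same as on $\tX_0$. The $m$th power of the corresponding coordinate function therefore gives a section $g$ of $L|_Z$ whose restriction to $E$ vanishes only at a free point $q$ of $E_i$. The kernel of $L|_Z\to L|_{Z-E_i}$ is a line bundle on $E_i$, of positive degree for large $m$. Note that $Z-E_i\geq E$, and that $Z=2E_i$ near $q$. Adding to $g$ a suitable section of this kernel, we keep $g|_E$ and make the derivative of $g$ at $q$ non-zero in a direction transversal to $E_i$. An extension of $g$ to $\tX$ then has as divisor a smooth curve germ through $q$. Viewed as a function on $X$, it defines the required curve.
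\end{proof}

The three curves together give a pair with Cartier components for which no end of the minimal good resolution remains a non-special end. This pair is nevertheless not an orbifold splice quotient.

\section{Examples}

\begin{example}
On the non-rational singularity $x^2+y^3+z^7=0$, let $C$ be defined by $f=(z^2-x)^2-yz^3$. Its proper transform meets $E$ only at the point where the cut $z=0$ meets the $(-7)$-curve. In coordinates there with $x=u^3$ and $z=uv$,
$$f=u^4\big((v^2-u)^2+uv^3(1+uv^7)^{1/3}\big).$$
So $C$ is irreducible, with an $A_4$ point on the minimal good resolution. Five blow-ups give $\tX_C$. The first and third exceptional curves are new non-special ends, so neither Corollary 6.9 nor Corollary 6.10 of \cite{nw4} applies. Their end-curve functions are $z$ and the binomial $g=z^2-x$. The UALC of $(X,nC)$ has the splice equations
$$x^2+y^3+z^7=0,\qquad z^2-x-g=0,\qquad g^2-yz^3-w^n=0.$$
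\end{example}

\begin{example}\label{ex:cong}
Let $X$ be weighted homogeneous, with a central $(-1)$-curve and arms $(-3)$, $(-3)$ and $(-4,-2,-2)$. It is a splice quotient. Let $C$ be the image of a curvette of the middle curve $E_v$ of the long arm. The splice diagram of $\Gamma_C$ has two nodes, with weights $(3,3,10)$ and $(3,2,1)$, where $10$ and the second node's $3$ lie on the joining edge. The semigroup condition holds, since $10\in\langle1,2\rangle$ and $3\in\langle3,3\rangle$.

However, $v$ is rigid. An effective divisor with the degrees of $L_v$, supported in the direction of the center, would have coefficient $1$ on the $(-4)$-curve. It would then have coefficient $4$ on the central curve and at least $2$ on each $(-3)$-curve. Its degree on the central curve would be at least $1+2+2-4>0$, a contradiction. By Proposition \ref{prop:key}, no curve of this type is $\Q$-Cartier. So the congruence condition cannot be omitted from Corollary \ref{cor:knots}.
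\end{example}

\begin{example}\label{ex:ci}
The isolated complete intersection singularity
$$Y:\quad x_1^2=y_1^3+y_2^4,\qquad x_2^2=y_2^3+y_1^4$$
has commuting involutions $\sigma_\pm(x_1,x_2,y_1,y_2)=(\pm x_2,\pm x_1,y_2,y_1)$. The invariants of the group they generate are given by $\xi=x_1x_2$, $a=y_1+y_2$ and $b=y_1y_2$. The quotient is
$$X:\quad\xi^2=b^3+a^7-7a^5b+14a^3b^2-7ab^3+b^4.$$
This is a higher weight deformation of $\xi^2=b^3+a^7$, hence a splice quotient with $\Z$HS link. The product $\sigma_+\sigma_-$ fixes only the origin. The fixed curve of $\sigma_\pm$ maps onto the smooth curve
$$C_\pm:\quad(a,b,\xi)=(2y,\ y^2,\ \pm(y^3+y^4)).$$
So $Y\to X$ is an abelian log cover of $(X,2C_++2C_-)$ of degree $4$, and it must be the UALC. A smooth curve on a singular surface is not Cartier, and the class group of $X$ has no torsion. Hence neither $C_\pm$ is $\Q$-Cartier. This pair is therefore not an orbifold splice quotient, although $X$ is a splice quotient, the sum $C_++C_-=\{a^2=4b\}$ is Cartier, and the UALC is a complete intersection.
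\end{example}

\end{document}
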